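\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ex{\mathbb{E}}
\def\MM{\mathcal{M}}
\def\CC{\mathcal{C}}
\def\ple{\preccurlyeq}
\def\pge{\succcurlyeq}
\def\pf#1{\medskip\noindent{\bf Proof of #1.}}
\def\eop{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Optimal Estimation from Sparse Pairwise Comparisons\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
Let $M$ be an $n\times d$ matrix of probabilities, $n\le d$, which is isotonic in both indices after unknown permutations of its rows and columns. Each entry is sampled $\lambda\in[1/n,1]$ times on average. The minimax risk in squared Frobenius norm is $d/\lambda$ up to logarithmic factors, and polynomial-time estimators have been conjectured to fall short of it. Using multiscale confidence bands for isotonic curves, we construct a polynomial-time estimator which attains this rate whenever $\lambda\le d^{13/7}/n^2$. In particular, estimating a strongly stochastically transitive tournament of $n$ players from at most $n^{13/7}$ games involves no polynomial statistical-computational gap.

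\medskip\noindent{\bf Running title.} Estimation from Sparse Comparisons

\noindent{\bf Keywords and phrases.} computational gap, confidence band, isotonic matrix, minimax risk, multiscale testing, ranking, stochastic transitivity

\section{Introduction}

Many ranking problems involve an unknown matrix $M$ of success probabilities. In a tournament, $M_{ij}$ is the probability that player $i$ beats player $j$. In crowdsourcing, it is the probability that worker $i$ solves task $j$. Parametric models for $M$ are often too rigid. A qualitative alternative is to assume that $M$ is isotonic in both indices once its rows and columns are suitably ordered. For tournaments this property is called strong stochastic transitivity (SST); see Chatterjee (2015) and Shah et al.\ (2017).

Suppose that $M$ is $n\times n$ and that each entry is sampled $\lambda\in[1/n,1]$ times on average. Ignoring logarithmic factors, the minimax risk in squared Frobenius norm is $n/\lambda$ (Shah et al.\ 2017, Mao et al.\ 2020). The estimators known to attain it search over all permutations. In polynomial time, Mao et al.\ (2020) obtained $n^{5/4}\lambda^{-3/4}$, Liu and Moitra (2020) obtained $n^{7/6+o(1)}$ from $n^{o(1)}$ samples per entry, and Pilliat et al.\ (2024) obtained $n^{7/6}\lambda^{-5/6}$. The last bound is the best published one. It misses the minimax risk by the factor $(n\lambda)^{1/6}$, so it is optimal only near $\lambda=1/n$, where the zero matrix is optimal too.

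A computational gap has been conjectured by several authors; see Flammarion et al.\ (2019) and Mao et al.\ (2020). The survey of Carpentier and Verzelen (2025) lists the question as an important open problem. It has been answered when the column order is known (Liu and Moitra 2020, Pilliat et al.\ 2023) and when $M$ takes few values (Graf et al.\ 2024). Strongly unbalanced shapes are also covered: for $n\times d$ matrices with $n\le d$, the ranking bound of Pilliat et al.\ (2024), applied to rows and to columns, has the optimal order $d/\lambda$ if $\lambda\le d^2/n^3$.

Here we show that the minimax rate is attained in polynomial time, over the whole class, as soon as
\begin{equation}\label{region}
 \lambda\ \le\ d^{13/7}/n^2 .
\end{equation}
For tournaments this means $\lambda\le n^{-1/7}$, that is, up to $n^{6/7}$ games per player. For $d\ge n^{14/13}$ it holds for every $\lambda\le1$. We do not settle the remaining case of nearly square matrices which are densely sampled.

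The starting point is D\"umbgen's (2003) construction of confidence bands. Under a shape restriction, suitable kernels have a bias of known sign. Hence kernels of all scales can be used at once, and each of them yields a valid bound. We apply this principle twice. Nonnegative kernels give comparisons of rows which are simultaneously correct. And D\"umbgen's band, computed for the average of neighbouring rows, shows on which columns these rows should be compared. His bound for the L\'evy distance between the two boundaries of the band limits the number of such places.

Other ingredients have precedents as well. Alternating between rows and columns, and aggregating columns near change points of an average row, appear in Mao et al.\ (2020), Liu and Moitra (2020) and Pilliat et al.\ (2023). Comparison graphs with spectral weights and confidence envelopes are used by Pilliat et al.\ (2024). To find small groups of unusual rows we adapt the iterated projection of tensor powers which Liu and Li (2022) devised for finite mixtures. What is new is a version of that method for monotone chains, and a geometric analysis of partial rankings. The latter shows that, under (\ref{region}), any costly ranking error involves enough rows for the method to succeed.

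\section{Setting and overview}

Let $2\le n\le d$ and $1/n\le\lambda\le1$. Let $\MM$ be the set of matrices in $[0,1]^{n\times d}$ which are non-decreasing in both indices after a permutation of the rows and a permutation of the columns. We use the Poisson sampling scheme of Mao et al.\ (2020) and Pilliat et al.\ (2024). Independently for each $(i,j)$ one observes a Poisson$(\lambda)$ number of Bernoulli$(M_{ij})$ trials. The success counts
$$
 Y_{ij}\ \sim\ \mbox{Poisson}(\lambda M_{ij})
$$
are independent, and our estimator uses nothing else. Outcomes in $[0,1]$ can be reduced to this case by random rounding.

In a tournament, $d=n$ and $M_{ij}+M_{ji}=1$. The matrix is SST if the players can be numbered so that $M_{ij}$ is non-decreasing in $i$, and then $M\in\MM$. Each pair plays a Poisson$(\lambda)$ number of games. The numbers $Y_{ij}$ of wins of $i$ over $j$ are again independent Poisson variables, and the diagonal can be simulated.

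We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. Let $q:=\lceil\log_2d\rceil$. The relations $a\lesssim b$ and $a\ple b$ mean $a\le Cb$ and $a\le q^Cb$, respectively, with an absolute constant $C$. In the construction and its analysis we assume, as we may, that $d$ exceeds an absolute constant.

Section~\ref{Results} states the risk bounds, and Section~\ref{Estimator} describes the estimator. The proofs occupy Sections~\ref{Proofs} to~\ref{Geometry}. Section~\ref{Chain}, on separating the points of a noisy monotone chain, may be useful in other problems.

\section{Optimality for sparse or rectangular data}\label{Results}

We first recall the benchmark, which goes back to Shah et al.\ (2017) and Mao et al.\ (2020).

\begin{Theorem}\label{Lower}
Every estimator $\hat M$ satisfies $\sup_{M\in\MM}\Ex\|\hat M-M\|^2\gtrsim d/\lambda$. The same is true for SST matrices in the tournament model.
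\end{Theorem}

\begin{Theorem}\label{Upper}
There is an absolute constant $C$ such that the estimator $\hat M$ of Section~\ref{Estimator} is computable in time $O(d^C)$ and, under condition (\ref{region}), satisfies
$$
 \sup_{M\in\MM}\Ex\|\hat M-M\|^2\ \le\ C\,(\log ed)^C\,\frac d\lambda .
$$
Without (\ref{region}) the bound holds with $\Delta/\lambda$ in place of $d/\lambda$, where $\Delta:=\max\{d,(nd)^{14/27}\lambda^{7/27}\}$.
\end{Theorem}

Note that (\ref{region}) is equivalent to $\Delta=d$. We do not claim that the bound is sharp when $\Delta>d$.

\begin{Corollary}
For $1/n\le\lambda\le n^{-1/7}$, the minimax risk for SST matrices is attained in polynomial time up to a power of $\log n$. \hfill$\Box$
\end{Corollary}

The procedure also ranks the rows and the columns. The proof gives the same bound for the expected squared distance between $M$ sorted by these rankings and $M$ sorted correctly. Running times refer to real arithmetic, with eigendecompositions and convex quadratic programs counted as polynomial operations. The constant $C$ is large, and the procedure is not meant for practical use.

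\section{The estimator}\label{Estimator}

For the analysis we number rows and columns in their true order, so that $M$ is non-decreasing in both indices. The procedure does not use this numbering. Everything below is described for rows and is applied to the transposed data as well. Thus we denote the numbers of rows and columns by $n_1$ and $n_2$, where $\{n_1,n_2\}=\{n,d\}$. The $i$-th row is $M_i$. We put $M_{ij}:=0$ for $j<1$ and $M_{ij}:=1$ for $j>n_2$.

\subsection{One-sided comparisons}

Split the observations at random into $N\ple1$ batches, with $N$ specified in Section~\ref{Rounds}. The batches are independent, with counts $Y_{ij}\sim\mbox{Poisson}(\mu M_{ij})$ and $\mu:=\lambda/N$. Each successive use of data takes a fresh batch. Computations which run in parallel for different parameters share their batches.

Let $\tau:=C_0q$. For independent Poisson variables $Y_s$ and numbers $|a_s|\le1$ with $\sum_sa_s^2\,\Ex Y_s\le1$, the inequality $e^a-1-a\le a^2$ on $[-1,1]$ shows that
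\begin{equation}\label{noise}
 \Bigl|\sum_sa_s(Y_s-\Ex Y_s)\Bigr|\ \le\ \tau
\end{equation}
with probability at least $1-2e^{1-\tau}$. We shall use polynomially many instances of (\ref{noise}) and of (\ref{Bernstein}) below, each conditionally on the earlier batches. If $C_0$ is large, they all hold with probability at least $1-d^{-2}$. We argue on this event throughout.

A {\sl feature set} at scale $L\ge1/\mu$ consists of disjoint nonempty sets $E_1,\dots,E_m$ of at most $4L$ columns each. It defines vectors
$$
 X_i:=(4\mu L)^{-1/2}\Bigl(\sum_{j\in E_b}Y_{ij}\Bigr)_{b\le m}=x_i+\xi_i,\qquad x_i:=\Ex X_i .
$$
The entries of the $\xi_i$ are independent with variance at most one, and (\ref{noise}) applies to each of their linear combinations with a unit coefficient vector. Further $\|x_i\|^2\le d$, and the $x_i$ form a coordinatewise non-decreasing chain. So for $i_0<\dots<i_r$,
\begin{equation}\label{chain}
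 \sum_s\|x_{i_s}-x_{i_{s-1}}\|^2\le\|x_{i_r}-x_{i_0}\|^2,\qquad
 \sum_s\|x_{i_s}-x_{i_{s-1}}\|\le m^{1/2}\|x_{i_r}-x_{i_0}\| .
\end{equation}
The first inequality holds for the rows $M_i$, too.

To {\sl test} a unit vector $w\in\R^m$, take its positive and negative parts as kernels $\psi\ge0$. For all pairs of rows, record $i\to i'$ if $\langle\psi,X_{i'}-X_i\rangle>2\tau$ for one of the two kernels. By (\ref{noise}), $i\to i'$ implies $i<i'$, however $w$ was obtained from earlier batches. Records are never erased.

An integer interval $[\alpha,\beta]$ with $\alpha<\beta$ is {\sl cut} if $i\to i'$ for all rows $i\le\alpha$ and $i'\ge\beta$. This holds vacuously unless $[\alpha,\beta]\subset[1,n_1]$. An interval containing a cut interval is cut. By monotonicity, once $w$ has been tested,
\begin{equation}\label{cut}
 |\langle w,x_\beta-x_\alpha\rangle|>4\tau\quad\mbox{implies that $[\alpha,\beta]$ is cut.}
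\end{equation}

\subsection{Confidence bands and the choice of features}\label{Bands}

Let $\pi$ be any ranking of the rows which respects the records, $\pi(i)$ being the position of row $i$. At scale $K$, {\sl block} $a$ consists of the rows with positions in $((a-1)K,aK]$, and {\sl window} $a$ is the union of blocks $a+1,\dots,a+4$. The same terms apply to a ranking $\pi'$ of the columns.

Call $[\alpha,\beta]$ {\sl enclosed} at scale $K$ if $0\le\beta-\alpha\le K$ and both $[\alpha-K,\alpha]$ and $[\beta,\beta+K]$ are cut. Then rows $i\ge\alpha$ have $\pi(i)>\alpha-K$, and rows $i\le\beta$ have $\pi(i)<\beta+K$. Hence window $\lfloor\alpha/K\rfloor-1$ contains $[\alpha,\beta]$, all rows placed before it are smaller than $\alpha$, and all rows placed after it are larger than $\beta$.

Fix a row window $W$ at scale $K$. The curve
$$
 f(j):=(4K)^{-1}\sum_{i\in W}M_{ij}
$$
is non-decreasing with values in $[0,1]$. For each full column block $b$ at scale $L\ge1/\mu$, let $\hat f_b$ be the total count in $W\times(\mbox{block }b)$ divided by $4\mu KL$. It differs from the average of $f$ over that block by at most $\epsilon:=\tau(4\mu KL)^{-1/2}$. For the nonempty column windows $b$ define the band
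$$
 \underline f(b):=0\vee\max_{b'\le b}(\hat f_{b'}-\epsilon),\qquad
 \overline f(b):=1\wedge\min_{b'\ge b+5}(\hat f_{b'}+\epsilon),
$$
with values $0$ and $1$ if there are no such blocks. Given $\eta\in(0,1]$, {\sl select} the windows with $\overline f(b)-\underline f(b)\ge\eta$. The selected windows in one residue class modulo $4$ form a feature set.

\begin{Lemma}\label{Band}
If $\epsilon\le\eta/4$, then $O(1/\eta)$ windows are selected. If the column interval $[j_1,j_2]$ is enclosed at scale $L$ and $f(j_2+s)-f(j_1-s)\ge2\eta$ for an integer $1\le s\le L/2$, then $[j_1,j_2]$ lies in a selected window.
\end{Lemma}

\noindent{\bf Proof.} As in D\"umbgen (2003, Theorem 3.3), the data cancel when one boundary is shifted: $\overline f(b)\le\underline f(b+5)+2\epsilon$ whenever block $b+5$ is full. So all but $O(1)$ selected windows have $\underline f(b+5)-\underline f(b)\ge\eta/2$. Since $\underline f$ is non-decreasing with values in $[0,1]$, the first claim follows.

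Let $b=\lfloor j_1/L\rfloor-1$. In any full block $b'\ge b+5$ all columns exceed $j_2$, and at least half of them are at least $j_2+s$. Thus $2\overline f(b)\ge f(j_2)+f(j_2+s)$. Likewise $2\underline f(b)\le f(j_1)+f(j_1-s)$. \eop

\subsection{The search for directions}\label{Search}

The search takes a row window $W$, a feature set and a reference row $o\in W$. It outputs a list of unit vectors. Given random vectors $U_i$, their {\sl cross moment} is $\frac12\sum_i(U_iU_i'^\top+U_i'U_i^\top)$, where the $U_i'$ are computed in the same way from further batches. Its expectation is $\sum_i(\Ex U_i)(\Ex U_i)^\top$. We write $[U]_\beta:=U\,1\{\|U\|\le\beta\}$ and $p:=10q^2$.

The main subroutine is a {\sl filter}. Its inputs are a set $H\subset W$, a centre $c\in\R^m$ and positive integers $\rho,R$. Put
$$
 Z_i:=(X_i-c)/\rho,\qquad\beta:=1+2p\tau R^{1/2}/\rho,\qquad\beta':=1+\tau m^{1/2}/\rho .
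$$
Given matrices $\Pi_1,\dots,\Pi_j\in\R^{R\times Rm}$, an {\sl evaluation} $\hat y_i^{(j)}$ is obtained from the first basis vector $\hat y_i^{(0)}$ of $\R^R$ by the recursion
$$
 \hat y_i^{(s)}:=\Pi_s\bigl(\hat y_i^{(s-1)}\otimes Z_i\bigr),\qquad s=1,\dots,j .
$$
Each evaluation starts anew and uses a fresh batch for each $s$.

For $j=1,\dots,p$, the filter takes as rows of $\Pi_j$ the $R$ leading orthonormal eigenvectors of the cross moment of $[\hat y_i^{(j-1)}]_\beta\otimes[Z_i]_{\beta'}$, $i\in H$. Then it forms $A:=\{i\in H:\|\hat y_i^{(p)}\|\ge1/2\}$. It outputs an orthonormal eigenbasis of the cross moment of $[Z_i]_{\beta'}$, $i\in A$, and the directions of the vectors $Z_i\ne0$, $i\in H$.

The search starts with $G:=W$ and runs through $q^3$ {\sl phases} of the following form. Here $\zeta:=q^{C_1}$ with a large absolute constant $C_1$.
\begin{itemize}
\item[(i)] Let $c$ be the average of the $X_i$, $i\in G$. Output a leading eigenvector of the cross moment of $X_i-c$, $i\in G$.
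\item[(ii)] Put $H:=G$ and repeat the following $q^{11}$ times. Run the filter for all $\rho\le d$ and $R\le d^2$. Delete from $H$ every row with $|\langle w,X_i-c\rangle|>\zeta$ for one of the resulting outputs $w$.
\item[(iii)] Delete from $G$ every row with $|\langle w,X_i-X_o\rangle|>6\tau$ for an output $w$ of this phase.
\end{itemize}

\subsection{Rounds and the final fit}\label{Rounds}

A {\sl round} begins with rankings $\pi,\pi'$ which respect the records. (Off our event the records may contain a cycle; then any rankings will do.) It runs through all powers of two $K\in[1,d^2]$, $L\in[1/\mu,d^2]$ and $\eta\in[d^{-2},1]$, all row windows $W$, the four feature sets of Section~\ref{Bands}, and all $o\in W$. For each choice it performs the search and tests all outputs. The same is done for the transposed data.

We perform $q^{C_2+2}$ rounds, with $C_2$ from Theorem~\ref{Contraction} below. Finally, $\hat M$ minimizes $\|Y/\mu-A\|$ over all $A\in[0,1]^{n\times d}$ which are non-decreasing along the resulting rankings, where $Y$ is the last batch. The running time is polynomial, and the number $N$ of batches is at most a fixed power of $q$.

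\subsection{Measuring progress}

The following notions serve only the analysis. Consider dyadic intervals $I=[u,v]$, whose {\sl size} $k=v-u\ge1$ is a power of two dividing $u$. Call $I$ {\sl open} if
$$
 I^+:=[u-k+1,v+k-1]
$$
is not cut. Dyadic subintervals of open intervals are open. The maximal open intervals are the {\sl cells}; distinct cells share no edge $[e,e+1]$. Define
$$
 F:=\sum_{\mbox{\scriptsize row cells }[u,v]}(v-u)\,\|M_v-M_u\|^2\ +\ \mbox{the same sum for columns.}
$$
New cells lie within old ones. So by (\ref{chain}), $F$ never increases, and the contribution of a cell $I$ is at least halved when $I^+$ becomes cut.

\begin{Theorem}\label{Contraction}
There is an absolute constant $C_2$, not depending on $N$, such that a round which starts with $\mu F\ge q^{C_2}\Delta$ multiplies $F$ by at most $1-q^{-C_2}$.
\end{Theorem}

Two more definitions enter its proof. For a cell $[u,v]$ of size $k$, let $K^-,K^+\ge1$ be the smallest powers of two such that
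$$
 [u-K^-,\,u-\lfloor K^-/8\rfloor]\quad\mbox{and}\quad[v+\lfloor K^+/8\rfloor,\,v+K^+]
$$
are cut. Then $k\le K^\pm\le2n_1$. The {\sl reach} of the cell is $K:=2\max(K^-,K^+)$, and its {\sl core} is
$$
 [\tilde u,\tilde v]:=[u-\lfloor K^-/8\rfloor,\,v+\lfloor K^+/8\rfloor]\ \subset\ [1,n_1] .
$$
The core is enclosed at scale $K$.

A {\sl witness} of height $h$ is a triple $(I,J,t)$, consisting of a row cell $I=[u,v]$, a nonempty column interval $J$ and a level $t\in h\Z$, such that
\begin{equation}\label{witness}
 M_{uj}\le t\quad\mbox{and}\quad M_{vj}\ge t+h\qquad\mbox{for }j\in J .
\end{equation}
A {\sl system} with parameters $(k,K,\ell,L,h)$ is a family of witnesses of height $h$ with distinct pairs $(I,t)$. Its cells have size $k$ and reach $K$. Its intervals $J$ have at least $\ell$ columns and are enclosed at scale $L$. Here $L$ and $h$ are powers of two.

\section{Proofs}\label{Proofs}

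\pf{Theorem~\ref{Lower}} Let $\gamma:=(16n\lambda)^{-1/2}$ and $M_{ij}=1/2+\gamma\sigma_j$ with $\sigma\in\{0,1\}^d$. Changing one $\sigma_j$ gives a Kullback--Leibler divergence $O(n\lambda\gamma^2)=O(1)$ and changes column $j$ by $n\gamma^2$ in squared norm. Assouad's lemma (Tsybakov 2009, Section 2.7) yields a risk $\gtrsim dn\gamma^2$. For tournaments take $M_{ij}=1/2+\gamma(\sigma_i-\sigma_j)$ with $\sigma_i=0$ for $i>n/2$, and count the loss on $i\le n/2<j$. \eop

\pf{Theorem~\ref{Contraction}} Put $\Theta:=\mu F$ and $g:=\Theta/\Delta\ge q^{C_2}$. No hidden constant below depends on $C_2$, which we take large. Consider the system of $B$ witnesses provided by Lemma~\ref{System}. With $a:=n_1/K$ and $b:=n_2/L$, it involves $O(a)$ cells by Lemma~\ref{Cells}(c), and it satisfies
$$
 Bk\ell h^2\pge F,\qquad B\ple\min(a,b)/h,\qquad b\pge1 .
$$
By Lemma~\ref{Clean} there is an integer $s\ple\ell$ such that at least $B/2$ witnesses satisfy (\ref{clean}). Discard the others. Enlarging $L$ by a factor $\ple1$, we may assume $L\ge2s$. The displayed relations are preserved, and they give
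\begin{equation}\label{area}
 \mu k\ell h\ \pge\ \Theta/\min(a,b).
\end{equation}
Since $k\le K$ and $\ell\le2L$, this implies $\mu Lh\pge\Theta/n_1\ge g$ and $\mu Kh\pge g$. In particular $\mu L\ge1$ and $\mu KLh^2\pge g^2$. So $\epsilon\le\eta/4$ for $\eta:=h/256$.

{\sl The band finds the witnesses.} Let $(I,[j_1,j_2],t)$ be a remaining witness, and let $W$ be the window at scale $K$ which the enclosure assigns to the core of $I$. One of $[\tilde u,u]$ and $[v,\tilde v]$ has more than $K/16$ rows. By (\ref{witness}) and (\ref{clean}), each row in these intervals rises by at least $h/2$ between columns $j_1-s$ and $j_2+s$. Hence $f(j_2+s)-f(j_1-s)\ge2\eta$. By Lemma~\ref{Band}, $[j_1,j_2]$ lies in a selected window, and each of the four feature sets has
$$
 m\ \ple\ \min(1/h,b).
$$

Now discard the cells with fewer than $c'B/a$ remaining witnesses, where the constant $c'$ is so small that $B/4$ witnesses survive. For a surviving cell $I=[u,v]$, choose a feature set which covers a quarter of its witnesses. Each of these adds at least $\mu\ell h(4\mu L)^{-1/2}$ to a coordinate of $x_v-x_u$. The contributions add up, because the levels are distinct. Therefore
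$$
 D:=\|x_v-x_u\|^2\ \gtrsim\ \frac Ba\,\frac{\mu\ell^2h^2}L\ \pge\ \frac\Theta{n_1}\,\frac{\ell K}{kL}.
$$

{\sl The search succeeds.} We check the hypotheses of Theorem~\ref{Separation}. By (\ref{area}),
$$
 kD/m\ \pge\ g\,K\ell h/L\ \ge\ g\,k\ell h/L\ \pge\ g^2 .
$$
In case (A) of Lemma~\ref{System} we have $kD\pge gK$ and $D\pge g$, which suffices. In case (B),
$$
 D\ \pge\ \Theta\,n_1^{-6/13}n_2^{-7/13}\ \ge\ g .
$$
With $\chi:=b/\min(a,b)\ge1$, inequality (\ref{area}) yields
$$
 \Xi:=\frac{k^2D^2}{Km}\ \pge\ \frac{D\,\Theta\,k\ell h}{n_1L}\ \pge\ \frac{D\,\Theta^2\chi}{\mu nd}\ \pge\ g^3 .
$$
Moreover $Km\ple Kb\le n_1\chi$. Consequently
$$
 \frac{\Xi^7D^6}{Km}\ \pge\ \frac{D^{13}\,\Theta^{14}}{n_1(\mu nd)^7}\ \pge\ \frac{\Theta^{27}}{\mu^7(nd)^{14}}\ \ge\ g^{27}.
$$
So Theorem~\ref{Separation} applies in both cases, and by (\ref{cut}) the round cuts $I^+$. The surviving cells contribute at least $Bk\ell h^2/4\pge F$ to $F$, and their contribution is at least halved. \eop

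\pf{Theorem~\ref{Upper}} Initially $F\le2nd$. By Theorem~\ref{Contraction}, $F\ple\Delta/\mu$ after the last round. The matrix $A_{ij}:=M_{\pi(i)\pi'(j)}$ is admissible in the final fit, and $\|A-M\|^2\lesssim qF$ by Lemma~\ref{Cells}(b). With $E:=Y/\mu-M$,
$$
 \|\hat M-M\|^2\ \le\ \|A-M\|^2+2\langle E,\hat M-A\rangle .
$$
Arrange rows and columns according to $\pi,\pi'$. Extend $A$ and $\hat M$ to size $2^q\times2^q$ by repeating the last row and column, and extend $E$ by zeros. By (\ref{noise}), all coefficients of $E$ in the orthonormal Haar basis on dyadic squares are at most $\tau/\mu$ in modulus.

For a non-decreasing matrix with entries in $[0,1]$, the three coefficients on a square of side $s$ are bounded by $s$ times the oscillation on that square. These oscillations telescope along diagonals and sum to $O(d/s)$. So the coefficients have $\ell_1$-norm $O(qd)$. Thus $|\langle E,\hat M-A\rangle|\ple d/\mu$, and $\|\hat M-M\|^2\ple\Delta/\mu\ple\Delta/\lambda$. The exceptional event adds at most $nd\cdot d^{-2}\le1$ to the risk. \eop

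\section{Separating the points of a noisy chain}\label{Chain}

\begin{Theorem}\label{Separation}
Let $P:=q^{C_3}$ with a sufficiently large absolute constant $C_3$. Let $u<v$, and let $W$ be a set of at most $4K$ rows, $K\le4d$, which contains $I_-:=[u-\lfloor k/8\rfloor,u]$ and $I_+:=[v,v+\lfloor k/8\rfloor]$. Put $D:=\|x_v-x_u\|^2$ and $\Xi:=k^2D^2/(Km)$. Suppose that $D\ge P$, $kD\ge Pm$, and
$$
 \mbox{either}\quad kD\ge PK\qquad\mbox{or}\qquad\Xi\ge P\ \mbox{ and }\ \Xi^7D^6\ge PKm .
$$
Then the search with reference row $u$ outputs a vector $w$ such that $|\langle w,x_i-x_u\rangle|>4\tau$ for some $i\in I_-\cup I_+$.
\end{Theorem}

We use the following consequence of the matrix Bernstein inequality (Tropp 2012, Theorem 1.6). Let $U_i$ be independent random vectors of dimension at most $d^3$ with $\|U_i\|^2\le\Lambda$ and $\|\sum_i\Ex U_iU_i^\top\|_{\rm op}\le\Gamma$. Then their cross moment $\hat\Sigma$ satisfies
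\begin{equation}\label{Bernstein}
 \|\hat\Sigma-\Ex\hat\Sigma\|_{\rm op}\ \le\ \tau\bigl((\Lambda\Gamma)^{1/2}+\Lambda\bigr)
\end{equation}
with probability at least $1-2d^3e^{-\tau/4}$.

\pf{Theorem~\ref{Separation}} No hidden constant below depends on $C_3$. Rows deleted in step (iii) satisfy $|\langle w,x_i-x_u\rangle|>4\tau$ for some output $w$. Retained rows satisfy $|\langle w,x_i-x_u\rangle|\le8\tau$ for all outputs. So suppose, for a contradiction, that $G\supset I_-\cup I_+$ throughout.

Let $\bar x$ be the mean of the $x_i$ over $G$. Put $\Sigma_G:=\sum_{i\in G}(x_i-\bar x)(x_i-\bar x)^\top$ and $V:={\rm trace}\,\Sigma_G$. Neither $V$ nor $|G|$ ever increases, and $kD/16\le V\le d^2$. We show that each phase either multiplies $V$ by at most $1-1/(8q)$ or halves $|G|$. This cannot go on for $q^3$ phases.

\medskip{\sl Step 1: Large variance.} For $j\le|G|/2$ let $\delta_j$ be the distance between the $j$-th smallest and the $j$-th largest point of $G$. Projecting on their difference gives $j\delta_j^2\le2\|\Sigma_G\|_{\rm op}$. Comparing all points with a median point gives
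$$
 V\ \le\ \sum_{j=1,2,4,\dots}2j\delta_j^2\ \le\ 4q\|\Sigma_G\|_{\rm op}.
$$
By (\ref{noise}), $|G|\,\|c-\bar x\|^2\le\tau^2m$ and $\|\xi_i\|^2\le\tau^2m$. Applying (\ref{noise}) to right singular vectors, we also have
\begin{equation}\label{HS}
 \|T\xi\|\le\tau\|T\|
\end{equation}
for a given matrix $T$ and any row or column $\xi$ of the noise array.

Use (\ref{HS}) for the terms of the cross moment in (i) which are linear in the noise. For the quadratic term use (\ref{Bernstein}) with the vectors $[\xi_i]_{\tau\sqrt m}$, whose means are $O(d^{-10})$. It follows that this cross moment differs from $\Sigma_G$ in operator norm by $\ple(mV)^{1/2}+(m|G|)^{1/2}+m$. Hence, if $V\ge\zeta(|G|+m)$ and $C_1$ is large, its leading eigenvector satisfies $w^\top\Sigma_Gw\ge V/(6q)$. After step (iii) the new value of $V$ is then at most
$$
 V-w^\top\Sigma_Gw+64\tau^2|G|\ \le\ (1-1/(8q))V .
$$

From now on let $V<\zeta(|G|+m)$. Since $V\ge kD/16\ge Pm/16$, this forces $m\le|G|$, $V<2\zeta|G|$ and $kD<PK$. So the second alternative in the theorem holds. Also $\|c-\bar x\|\le\tau$, and at least half of the rows of $G$ lie within distance $\zeta/4$ of $c$.

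It suffices to show that step (ii) deletes some $i\in I_-\cup I_+$ from $H$. For then $|\langle w,x_i-c\rangle|>\zeta-\tau$ for an output $w$, whence $|\langle w,x_u-c\rangle|>\zeta-9\tau$. Step (iii) then deletes all rows within $\zeta/4$ of $c$, and $|G|$ is halved.

\medskip{\sl Step 2: A heavy cluster.} Suppose that $H\supset I_-\cup I_+$. One of these two sets has all its points at distance at least $r_0:=D^{1/2}/2$ from $c$. With
$$
 \omega(r):=r^2\min(1,r/r_0)^{2q},\qquad\Phi:=\sum_{i\in H}\omega(\|x_i-c\|),
$$
we therefore have $kD/32\le\Phi\le d^3$. Rows within $r_0/2$ of $c$ contribute at most $\Phi/2$. The others lie in $O(q)$ shells $r<\|x_i-c\|\le2r$. By (\ref{chain}), each shell splits into $O(p^4)$ groups of diameter at most $r/p^2$. One group $\CC$ thus contributes $\gtrsim q^{-9}\Phi$. We shall prove that the next repetition in (ii) deletes all of $\CC$. This cannot happen $q^{11}$ times, so it completes the proof.

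Let $\kappa:=|\CC|$, $\rho:=\lceil\max_{i\in\CC}\|x_i-c\|\rceil$ and $z_i:=(x_i-c)/\rho$. Then $\rho\le d$ and $\rho^2\ge D/16$. The points $z_i$, $i\in\CC$, have diameter at most $p^{-2}$ and norms in $[1-2p^{-2},1]$. We have $\kappa\,\omega(\rho)\gtrsim q^{-9}\Phi$, and $\omega(r)/r^2\gtrsim\omega(\rho)/\rho^2$ for $r\ge(1-1/q)\rho$. With $R_0:=K/(\kappa\rho^2)$ it follows that
\begin{equation}\label{facts}
 \kappa\rho^2\pge kD,\qquad
 \sum_{i\in H:\,\|z_i\|\ge1-1/q}\|z_i\|^2\lesssim q^9\kappa,\qquad
 S:=\sum_{i\in H}(\|z_i\|^2+\rho^{-2})\ple\kappa R_0 ,
\end{equation}
the last because $V<2\zeta|G|$. In particular $R_0\pge1$.

If $\rho\ge4\tau m^{1/2}$, the direction $w$ of $Z_i$ for any $i\in\CC$ satisfies $\langle w,z_{i'}\rangle\ge1/3$ for all $i'\in\CC$, and $\CC$ is deleted. So assume $\rho<4\tau m^{1/2}$. Then $\beta'^2\ple m/\rho^2$.

\medskip{\sl Step 3: Evaluations.} Consider the filter with this $\rho$ and with $R$ as in Step 4. Let $y_i^{(j)}$ be the evaluation with $z_i$ in place of $Z_i$. Then $y_i^{(j)}=T_jz_i^{\otimes j}$ for a linear map $T_j$ into $\R^R$ with $\|T_j\|_{\rm op}\le1$, so $\|T_j\|\le R^{1/2}$. The vector $\hat y_i^{(j)}$ is $T_j$ applied to the tensor product of $j$ independent copies of $Z_i$.

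Put $\varepsilon:=\tau/\rho$. Contract a tensor $T$ successively with $j$ copies of $Z_i$ and apply (\ref{HS}) at each stage. By induction, the result has norm at most $(\|z_i\|+\varepsilon)^j\|T\|$, and it differs from the contraction with $z_i^{\otimes j}$ by at most
\begin{equation}\label{tensor}
 \bigl((\|z_i\|+\varepsilon)^j-\|z_i\|^j\bigr)\|T\| .
\end{equation}
Call row $i$ {\sl inner} if $\|z_i\|\le1$, and {\sl outer} otherwise. For inner rows (\ref{tensor}) is at most $2p\varepsilon\|T\|$. So for them the truncations at $\beta$ and $\beta'$ act with probability $O(pde^{-\tau})$. Further $\|\Ex Z_iZ_i^\top\|_{\rm op}\le\|z_i\|^2+\rho^{-2}$ for all rows. Hence for inner rows the second moment matrix of $\hat y_i^{(j)}$ has operator norm at most $(1+\rho^{-2})^p\le2$.

Fix $j\le p$, and let $U_i:=[\hat y_i^{(j-1)}]_\beta\otimes[Z_i]_{\beta'}$ and $g_i:=y_i^{(j-1)}\otimes z_i$. By the Cauchy--Schwarz inequality, $\|\Ex U_i-g_i\|\le d^{-10}$ for inner rows, and $\|\Ex U_i\|^2\le2\beta^2\|z_i\|^2$ for outer rows.

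\medskip{\sl Step 4: Few large eigenvalues.} Let $\Sigma:=\sum_{i\in H}(\Ex U_i)(\Ex U_i)^\top$ and $\theta:=\kappa/p^2$. We claim that there is an integer
\begin{equation}\label{rank}
 R\ \ple\ \min\{R_0,(mR_0)^{1/3}\},
\end{equation}
not depending on $j$, for which $\Sigma$ has at most $R$ eigenvalues above $3\theta$.

Sort the inner rows into $O(q)$ classes on which $\max(\|z_i\|,1/\rho)\in(r/2,r]$. Such a class has at most $4S/r^2$ rows. By the second part of (\ref{chain}), for any integer $\nu\ge1$ it splits into at most $\nu+1$ groups of diameter at most $2rm^{1/2}/\nu$. The map $z_i\mapsto g_i$ is $p$-Lipschitz on the unit ball. Replace each $g_i$ by a representative of its group. This approximates the matrix with rows $g_i$ by one of rank $O(q\nu)$, with squared error $O(qp^2mS/\nu^2)$. Hence $\sum_{\rm inner}g_ig_i^\top$ has
$$
 O\bigl(q\nu+qp^2mS/(\nu^2\theta)\bigr)
$$
eigenvalues above $\theta$. By the trace bound it also has at most $S/\theta$ of them. Optimize $\nu$ and use (\ref{facts}). We can then choose $R\ge q^{14}$ satisfying (\ref{rank}) such that this number is at most $R/2$.

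By (\ref{facts}), the outer part of $\Sigma$ has trace $O(\beta^2q^9\kappa)$. So it has $O(q^9p^2(1+p^2\varepsilon^2R))\le R/2$ eigenvalues above $\theta$, because $\rho^2\ge P/16$. Weyl's inequality proves the claim.

\medskip{\sl Step 5: The cluster survives all projections.} Inequality (\ref{Bernstein}) applies to the $U_i$ with
$$
 \Lambda=\beta^2\beta'^2\ple(1+R/\rho^2)\,m/\rho^2,\qquad
 \Gamma\lesssim S+\beta^2q^9\kappa\ple\kappa R_0 .
$$
By (\ref{facts}) and (\ref{rank}), $R\ple(Km/(kD))^{1/3}=(Km/\Xi)^{1/6}$. Hence both $\Lambda\Gamma/\kappa^2$ and $\Lambda/\kappa$ are
$$
 \ple\ \frac{Km}{(\kappa\rho^2)^2}\Bigl(1+\frac R{\rho^2}\Bigr)
 \ \ple\ \frac1\Xi+\Bigl(\frac{Km}{\Xi^7D^6}\Bigr)^{1/6}\ \le\ 2P^{-1/6}.
$$
So the cross moment is within $\theta$ of $\Sigma$ in operator norm. Every unit vector $a$ in the kernel of $\Pi_j$ thus satisfies $a^\top\Sigma a\le5\theta$. Therefore the mean of the $g_i$ over $\CC$ has a component of norm at most $3/p$ in this kernel. These $g_i$ have diameter at most $1/p$, so each of them has a component of norm at most $4/p$ there. For $i\in\CC$ we obtain
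$$
 \|y_i^{(j)}\|^2\ge\|y_i^{(j-1)}\|^2-20/p^2,\qquad\mbox{and so}\qquad\|y_i^{(p)}\|^2\ge1-20/p .
$$

Apply (\ref{tensor}) to $T=T_p^\top y_i^{(p)}/\|y_i^{(p)}\|$, which has norm at most one. This shows that $\CC\subset A$. On the other hand, rows with $\|z_i\|<1-1/q$ have $\|\hat y_i^{(p)}\|\le R^{1/2}(1-1/(2q))^p<1/2$ and are not in $A$.

By (\ref{facts}), the expected cross moment of $[Z_i]_{\beta'}$, $i\in A$, therefore has trace $O(q^9\kappa)$. It has $O(q^9p^2)$ eigenvalues above $3\theta$, and (\ref{Bernstein}) again bounds the deviation by $\theta$. As before, each $z_i$ with $i\in\CC$ lies within $4/p$ of the span of $O(q^9p^2)$ leading eigenvectors. One of these outputs $w$ satisfies $|\langle w,x_i-c\rangle|\pge\rho$. For large $C_3$ the left side exceeds $\zeta+\tau$, so row $i$ is deleted from $H$. \eop

\section{Geometry of partial rankings}\label{Geometry}

This section is deterministic. We only assume that the records agree with the true order.

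\begin{Lemma}\label{Cells}
{\bf(a)} If $[e-g,e+1+g]$ is not cut for an integer $g\ge0$, then the edge $[e,e+1]$ lies in a cell of size greater than $(g+2)/4$.

{\bf(b)} Every ranking which respects the records satisfies $\sum_i\|M_i-M_{\pi(i)}\|^2\lesssim qF$.

{\bf(c)} The core of a cell of size $k$ is covered by $O(q)$ cells of size at least $k/16$. There are $O(n_1/K)$ cells of size $k$ and reach $K$, and their cores have bounded overlap.
\end{Lemma}

The next lemma says that most vertical increments of $M$ are accompanied by a horizontal increment in many rows. This is why a band for the average row detects them.

\begin{Lemma}\label{Clean}
Consider witnesses $(I,[j_1,j_2],t)$ of height $h$ with distinct pairs $(I,t)$, whose cells have size $k$ and reach $K$. For any integer $s\ge1$, all but $O(qF/(ksh^2))$ of them satisfy
\begin{equation}\label{clean}
 M_{\tilde v,\,j_1-s}\ <\ t+h/2\ <\ M_{\tilde u,\,j_2+s}.
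\end{equation}
\end{Lemma}

The last lemma shows that whenever the rows are hard to compare, the columns are correspondingly easier.

\begin{Lemma}\label{System}
Let $F\ge d$. After transposition if necessary, there is a system of $B$ witnesses with
$$
 Bk\ell h^2\pge F,\qquad B\ple n_2/(Lh),\qquad L\ple n_2,\qquad h\pge1/d,
$$
such that
$$
 \mbox{\rm(A)}\quad\ell\pge L\qquad\mbox{or}\qquad
 \mbox{\rm(B)}\quad\frac{\ell K}{kL}\pge\Bigl(\frac{n_1}{n_2}\Bigr)^{7/13}.
$$
\end{Lemma}

\pf{Lemma~\ref{Cells}} (a) The dyadic interval of size $s$ containing the edge is open if $2s-2\le g$.

(b) For a cell $I=[u,v]$ of size $k$, the interval $I^*:=[u-3k,v+3k]$ is cut, since the dyadic parent of $I$ is not open. If $\pi(i)\ne i$, the interval between $i$ and $\pi(i)$ is not cut. For instance, if $\pi(i)<i$, a cut would place the rows $1,\dots,\pi(i)$ before row $i$, which is impossible. So this interval is covered by cells and contains no $I^*$. It therefore shares an edge with at most eight cells of each size. If it shares an edge with $I$, then $i$ or $\pi(i)$ lies in $I^*$, which happens for $O(k)$ rows $i$. The Cauchy--Schwarz inequality gives the claim.

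(c) Consider the edge $[u-r,u-r+1]$ with $1\le r\le K^-/4$, and take a power of two $s\in[2r,4r)$. As $s<K^-$, the interval $[u-s,u-\lfloor s/8\rfloor]$ is not cut. By (a), the edge lies in a cell of size greater than $r/8$. If $r\le k/2$, then (a) applied within $I^+$ gives a size greater than $k/8$. So the size always exceeds $\max(k,r)/16$. The same holds to the right of $v$, and the first claim follows.

If $K^-=K/2$, it also follows that any other cell of size $k$ which starts in $[u-K/8,u]$ starts within $16k$ of $u$. The case $K^+=K/2$ is symmetric. So an interval of length $K$ meets $O(1)$ cells of size $k$ and reach $K$. This proves the remaining claims. \eop

\pf{Lemma~\ref{Clean}} If the first inequality fails, then $M_{\tilde uj}\le t$ and $M_{\tilde vj}\ge t+h/2$ on the $s$ columns preceding $j_1$. If the second fails, then $M_{\tilde uj}\le t+h/2$ and $M_{\tilde vj}\ge t+h$ on the $s$ columns following $j_2$. These columns lie in $[1,n_2]$, because $0<t+h/2<1$. Different levels $t$ give disjoint ranges of values. So a cell with $r$ failing witnesses has $\|M_{\tilde v}-M_{\tilde u}\|^2\ge rsh^2/4$.

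Split each core at the endpoints of the $O(q)$ cells which cover it. The Cauchy--Schwarz inequality, Lemma~\ref{Cells}(c) and (\ref{chain}) give $\sum_Ik\|M_{\tilde v}-M_{\tilde u}\|^2\lesssim qF$. \eop

\pf{Lemma~\ref{System}} We may assume that the row cells contribute at least $F/2$. Increments $M_{vj}-M_{uj}<1/d$ contribute at most one in total. Any other increment lies in $[2h,4h)$ for a power of two $h>1/(4d)$, and then column $j$ satisfies (\ref{witness}) for some $t\in h\Z$. For each $(I,t,h)$ let $J=[j_1,j_2]$ be the set of all columns satisfying (\ref{witness}), if it is nonempty. Then $F\lesssim\sum k|J|h^2$, where $|J|$ is the number of columns in $J$. For fixed $(t,h)$, the intervals $J$ of different cells are disjoint.

Let $\ell$ be the power of two with $\ell\le|J|<2\ell$, and put
$$
 J^\circ=[j_1^\circ,j_2^\circ]:=[j_1+\lfloor\ell/4\rfloor,\,j_2-\lfloor\ell/4\rfloor].
$$
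Fix a power of two $Q\in[q^7,2q^7)$. Let $L\ge Q^7\ell$ be the smallest power of two at which $J^\circ$ is enclosed; then $L\ple n_2$. There are $O(q^5)$ values of $(k,K,\ell,L,h)$. One of them is shared by $B$ witnesses with
$$
 Bk\ell h^2\ \gtrsim\ F/q^5 .
$$
The triples $(I,J^\circ,t)$ form a system, with $\lceil\ell/2\rceil$ in place of $\ell$. If $L=Q^7\ell$, then (A) holds, and $B\le n_2/(\ell h)$ by disjointness. In that case we are done.

Otherwise $J^\circ$ is not enclosed at scale $L/2$. Suppose that $[j_1^\circ-L/2,j_1^\circ]$ is not cut for at least half of the witnesses. The other case is symmetric, using the rows $[\tilde u,u]$ and the columns following $j_2$. By Lemma~\ref{Clean} with $s=Q\ell$, at least $B/3$ of these witnesses $(I,J,t)$ also satisfy (\ref{clean}). We turn them into witnesses for the transposed matrix.

Each of the more than $k/8$ rows in $[v,\tilde v]$ rises from below $t+h/2$ to at least $t+h$ across $[j_1-Q\ell,j_1]$. By Lemma~\ref{Cells}(a), this interval is covered by at most $18Q$ column cells of size at least $\ell/16$. Put $h':=h/(128Q)$. For each such row $i$ there are one of these cells $I'=[u',v']$ and a level $t'\in h'\Z\cap[t,t+h)$ with
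$$
 M_{iu'}\le t'\quad\mbox{and}\quad M_{iv'}\ge t'+h' .
$$
There are $O(Q^2)$ pairs $(I',t')$. So one pair serves $\gtrsim k/Q^2$ rows of $[v,\tilde v]$, and by monotonicity the rows which it serves form an interval $J'$. Being part of a core, $J'$ is enclosed at scale $2K$. Thus $(I',J',t')$ is a witness of height $h'$ for the transposed matrix.

The level $t'$ determines $t$, and the cores have bounded overlap. Hence the sum of $(v'-u')|J'|h'^2$ over all the new witnesses is $O(F)$. A witness with $v'-u'>Q^6\ell$ contributes $\gtrsim Q^2k\ell h^2$. So at least $B/4$ of them have $v'-u'\le Q^6\ell$. Among these, each pair $(I',t')$ occurs $O(Q^6)$ times, because the original intervals $J$ of level $t$ are disjoint and begin within $O(Q^6\ell)$ of $u'$. Keep one witness for each pair, and then restrict to the most frequent size $k'$ and reach $K'$ of $I'$. This leaves a system of $B'\pge B$ witnesses with parameters $(k',K',\ell',2K,h')$, where
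$$
 \ell/16\le k'\le Q^6\ell\qquad\mbox{and}\qquad\ell'\gtrsim k/Q^2 .
$$
In particular $B'k'\ell'h'^2\pge F$.

The interval $[u'-L/4,u']$ lies in $[j_1^\circ-L/2,j_1^\circ]$ and is not cut. Hence $K'\ge L/2$. Lemma~\ref{Cells}(c), applied to columns and to rows, gives
$$
 B\ \ple\ B'\ \lesssim\ \frac{n_2}{K'h'}\ \ple\ \frac{n_2}{Lh},\qquad
 B'\ \le\ B\ \lesssim\ \frac{n_1}{Kh'} .
$$
So both systems satisfy the four displayed requirements of the lemma. Finally,
$$
 \frac{\ell K}{kL}\cdot\frac{\ell'K'}{k'\,2K}\ \pge\ 1\ =\ \Bigl(\frac{n_1}{n_2}\Bigr)^{7/13}\Bigl(\frac{n_2}{n_1}\Bigr)^{7/13},
$$
so one of the two systems satisfies (B). \eop

\subsection*{References}

\begin{description}
\item[]{\sc Carpentier, A. and N. Verzelen} (2025). Statistical and computational challenges in ranking. arXiv:2512.21111.
\item[]{\sc Chatterjee, S.} (2015). Matrix estimation by universal singular value thresholding. {\sl Ann. Statist.}~{\bf 43}, 177--214.
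\item[]{\sc D\"umbgen, L.} (2003). Optimal confidence bands for shape-restricted curves. {\sl Bernoulli}~{\bf 9}, 423--449. Updated version: arXiv:1312.6466.
\item[]{\sc Flammarion, N., C. Mao and P. Rigollet} (2019). Optimal rates of statistical seriation. {\sl Bernoulli}~{\bf 25}, 623--653.
\item[]{\sc Graf, M., A. Carpentier and N. Verzelen} (2024). Optimal level set estimation for non-parametric tournament and crowdsourcing problems. arXiv:2408.15356.
\item[]{\sc Liu, A. and J. Li} (2022). Clustering mixtures with almost optimal separation in polynomial time. {\sl Proc. 54th ACM Symposium on Theory of Computing}.
\item[]{\sc Liu, A. and A. Moitra} (2020). Better algorithms for estimating non-parametric models in crowd-sourcing and rank aggregation. {\sl Proc. Mach. Learn. Res.}~{\bf 125}, 2780--2829.
\item[]{\sc Mao, C., A. Pananjady and M.J. Wainwright} (2020). Towards optimal estimation of bivariate isotonic matrices with unknown permutations. {\sl Ann. Statist.}~{\bf 48}, 3183--3205.
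\item[]{\sc Pilliat, E., A. Carpentier and N. Verzelen} (2023). Optimal permutation estimation in crowd-sourcing problems. {\sl Ann. Statist.}~{\bf 51}, 935--961.
\item[]{\sc Pilliat, E., A. Carpentier and N. Verzelen} (2024). Optimal rates for ranking a permuted isotonic matrix in polynomial time. {\sl Proc. ACM-SIAM Symposium on Discrete Algorithms}. arXiv:2310.01133.
\item[]{\sc Shah, N.B., S. Balakrishnan, A. Guntuboyina and M.J. Wainwright} (2017). Stochastically transitive models for pairwise comparisons: statistical and computational issues. {\sl IEEE Trans. Inform. Theory}~{\bf 63}, 934--959.
\item[]{\sc Tropp, J.A.} (2012). User-friendly tail bounds for sums of random matrices. {\sl Found. Comput. Math.}~{\bf 12}, 389--434.
\item[]{\sc Tsybakov, A.B.} (2009). {\sl Introduction to Nonparametric Estimation.} Springer, New York.
\end{description}

\end{document}
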